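\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Double sums and the Rogers--Fine identity]
{Real quadratic double sums and the Rogers--Fine identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2015, Lovejoy and Osburn used eight Bailey pairs to show that twelve $q$-hypergeometric double sums count ideals in real quadratic fields. We obtain all twelve results from one formula, which we prove by noting that a first-order $q$-difference operator turns it into the Rogers--Fine identity. No Bailey pairs are needed.
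\end{abstract}

\maketitle

\section{Introduction}

Andrews, Dyson and Hickerson \cite{adh} discovered in 1988 that the coefficients of Ramanujan's series
\[
\sigma(q)=\sum_{n\ge0}\frac{q^{\binom{n+1}{2}}}{(-q)_n}
\]
are governed by the field $\mathbb{Q}(\sqrt6)$. As usual, $|q|<1$ and $(a)_n=(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. Series attached to $\mathbb{Q}(\sqrt2)$ and $\mathbb{Q}(\sqrt3)$ followed in \cite{bk,cflz,love}. Lovejoy and Osburn \cite{real} then found twelve double sums of this kind, whose quantum modularity was later established by Bringmann and Nazaroglu \cite{bn}.

The proof in \cite{real} starts from eight Bailey pairs involving indefinite quadratic forms, two taken from \cite{bk} and six from \cite{mock}. It moves one step along the Bailey chain, applies one of four limiting forms of the Bailey lemma, and treats the twelve resulting Hecke-type sums in turn. Our purpose is to give a short direct proof which assumes no summation or transformation formula.

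To state the results, for a real quadratic field $F$ put
\[
I_F(a,b):=\sum_{\substack{0\ne\fa\subset\mathcal{O}_F\\ N(\fa)\equiv a \!\!\pmod b}}q^{N(\fa)},
\]
and let $I_F^-(a,b)$ be the same sum restricted to ideals having a generator of negative norm. A starred sum is the limit of the mean of two consecutive partial sums in $n$, that is, the average of the limits of the even and odd partial sums. The following are Theorems 1.1--1.3 of \cite{real}.

\begin{theorem}\label{thm1}
Let $K=\mathbb{Q}(\sqrt2)$ and
\begin{align*}
L_1(q)&:=\sum_{n\ge1}\sum_{k=1}^n\frac{(q)_{n-1}(-1)^{n+k}q^{\binom{n+1}2+\binom{k+1}2}}{(q)_{n-k}(q)_{k-1}(1-q^{2k-1})},\\
L_2(q)&:=\sum_{n\ge0}\sum_{k=0}^n\frac{(q)_{n}(-1)^{n+k}q^{\binom{n+1}2+\binom{k+1}2}}{(q)_{n-k}(q)_{k}(1-q^{2k+1})},\\
L_3(q)&:=q\sum_{n\ge1}\sum_{k=1}^n\frac{(q)_{n-1}(-1)^{n+k}q^{\binom{n+1}2+\binom{k}2}}{(q)_{n-k}(q)_{k-1}(1-q^{2k-1})},\\
L_4(q)&:=-1+\sum_{n\ge0}\sum_{k=0}^n\frac{(q)_{n}(-1)^{n+k}q^{\binom{n+1}2+\binom{k}2}}{(q)_{n-k}(q)_{k}(1-q^{2k+1})}.
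\end{align*}
Then
\begin{align*}
q^{-17}L_1(q^{32})&=\tfrac12I_K(15,32), & q^{7}L_2(q^{32})&=\tfrac12I_K(7,32),\\
q^{-33}L_3(q^{32})&=\tfrac12I_K(31,32), & q^{-9}L_4(q^{32})&=\tfrac12I_K(23,32).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm2}
Let $L=\mathbb{Q}(\sqrt3)$ and
\begin{align*}
L_5(q)&:=q\sum_{n\ge1}\sum_{k=1}^n\frac{(-1)_n(q)_{n-1}(-1)^{n+k}q^{n+k^2-k}}{(q)_{n-k}(q^2;q^2)_{k-1}(1-q^{2k-1})},\\
L_6(q)&:=\sum_{n\ge1}\sum_{k=1}^n\frac{(-1)_n(q)_{n-1}(-1)^{n+k}q^{n+k^2}}{(q)_{n-k}(q^2;q^2)_{k-1}(1-q^{2k-1})},\\
L_7(q)&:=2\ssum_{n\ge0}\sum_{k=0}^n\frac{(q^2;q^2)_n(-1)^{n+k}q^{k^2+k}}{(q)_{n-k}(q^2;q^2)_k(1-q^{2k+1})},\\
L_8(q)&:=-1+2\ssum_{n\ge0}\sum_{k=0}^n\frac{(q^2;q^2)_n(-1)^{n+k}q^{k^2}}{(q)_{n-k}(q^2;q^2)_k(1-q^{2k+1})}.
\end{align*}
Then
\begin{align*}
q^{-2}L_5(q^2)&=2I_L^-(0,2), & q^{-1}L_6(q^2)&=2I_L^-(1,2),\\
qL_7(q^6)&=I_L(1,6), & q^{-2}L_8(q^6)&=I_L(4,6).
\end{align*}
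\end{theorem}

\begin{theorem}\label{thm3}
Let $M=\mathbb{Q}(\sqrt6)$ and
\begin{align*}
L_9(q)&:=\sum_{n\ge1}\sum_{k=1}^n\frac{(-1)_n(q)_{n-1}(-1)^{n+k}q^{n+\binom{k+1}2}}{(q)_{n-k}(q)_{k-1}(1-q^{2k-1})},\\
L_{10}(q)&:=q\sum_{n\ge1}\sum_{k=1}^n\frac{(-1)_n(q)_{n-1}(-1)^{n+k}q^{n+\binom{k}2}}{(q)_{n-k}(q)_{k-1}(1-q^{2k-1})},\\
L_{11}(q)&:=2\ssum_{n\ge0}\sum_{k=0}^n\frac{(q^2;q^2)_n(-1)^{n+k}q^{\binom{k+1}2}}{(q)_{n-k}(q)_k(1-q^{2k+1})},\\
L_{12}(q)&:=-2+2\ssum_{n\ge0}\sum_{k=0}^n\frac{(q^2;q^2)_n(-1)^{n+k}q^{\binom{k}2}}{(q)_{n-k}(q)_k(1-q^{2k+1})}.
\end{align*}
Then
\begin{align*}
q^{-9}L_9(q^{16})&=I_M(7,16), & q^{-17}L_{10}(q^{16})&=I_M(15,16),\\
q^5L_{11}(q^{48})&=\tfrac12I_M(5,48), & q^{-19}L_{12}(q^{48})&=\tfrac12I_M(29,48).
\end{align*}
\end{theorem}

Two observations drive the proof. First, with $q=p^2$, the twelve series are, up to monomial factors, the even and odd parts in $p$ of six specializations of one double sum. This sum has a parameter $c$, and has $1-pq^k$ in place of $1-q^{2k+1}$. Second, its terms are eigenfunctions of a first-order $q$-difference operator in $c$, and the eigenvalue cancels $1-pq^k$. The inner sum then collapses, leaving the left side of the Rogers--Fine identity. The same operator makes the inner sum of the Hecke-type series telescope, leaving the right side.

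The closest earlier arguments are those of \cite[Section 2]{bk} and \cite[Section 2]{mock}. There the denominator $1-q^{2k\pm1}$ is handled by Bailey inversion and a recurrence in the index of the Bailey pair. Hecke-type expansions with free parameters have also been obtained from Bailey pairs \cite[Theorem 2.3]{ah} and from Liu's expansion formula \cite{liu}. We do not suggest that our formula lies beyond those methods; the contribution here is its proof. Checking that both sides of an identity satisfy the same $q$-difference equation is, of course, a classical device.

Section 2 contains four standard lemmas, with proofs. In Section 3 we prove the general formula and read off Theorems \ref{thm1}--\ref{thm3}. We close with two questions in Section 4.

\section{Preliminaries}

Fix $y\in\{0,-1\}$ and $\e\in\{0,1\}$, and put
\[
w_n:=q^{\e n}\prod_{i=1}^n(y-q^i)=
\begin{cases}
(-1)^nq^{\e n+\binom{n+1}2}, & y=0,\\
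(-1)^nq^{\e n}(-q)_n, & y=-1.
\end{cases}
\]
The Gaussian coefficients $\qbin nk=(q)_n/((q)_k(q)_{n-k})$ satisfy
\begin{equation}\label{pascal}
\qbin nk=\qbin{n-1}k+q^{n-k}\qbin{n-1}{k-1}.
\end{equation}
Starred summation is linear, respects shifts of the index, and agrees with ordinary summation on convergent series. Our first lemma settles convergence.

\begin{lemma}\label{conv}
Let $0<r<1$ and $|q|\le r$. Suppose that $v_k=O(r^{\binom k2})$, uniformly in $q$ and any other parameters. Then
\[
\ssum_{n\ge0}w_n\sum_{k=0}^n\qbin nkv_k
\]
converges uniformly and is bounded.
\end{lemma}

\begin{proof}
Call the inner sum $b_n$. The Gaussian coefficients are bounded by $1/(r;r)_\infty$, so \eqref{pascal} gives $b_n-b_{n-1}=O(r^n)$. The successive differences of $(-1)^nw_n$ are also $O(r^n)$. Both sequences are therefore bounded, and their product $s_n$ satisfies $s_n-s_{n-1}=O(r^n)$. With $s_{-1}=0$, the mean of the $(m-1)$st and $m$th partial sums is $\frac12\sum_{n=0}^m(-1)^n(s_n-s_{n-1})$, and the result follows.
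\end{proof}

After shifting $n$ and $k$ by one where they start at $1$, the lemma applies to each $L_i$ and shows that it is holomorphic for $|q|<1$. It thus suffices to prove the theorems for $0<q<1$. \emph{From now on $0<q<1$, $p=\sqrt q$ and $c\le0$.} We set
\begin{equation}\label{ek}
e_k(c):=\frac{c^kq^{k^2}}{(cq)_k},\qquad\text{so that}\qquad |e_k(c)|\le q^{\binom k2}.
\end{equation}
The next lemma is the well-known finite form of an identity of Cauchy.

\begin{lemma}\label{cauchy}
For $n\ge0$ we have $\displaystyle\sum_{k=0}^n\qbin nke_k(c)=\frac1{(cq)_n}$.
\end{lemma}

\begin{proof}
By \eqref{pascal}, the left side $f_n(c)$ satisfies $f_n(c)=f_{n-1}(c)+\frac{cq^n}{1-cq}f_{n-1}(cq)$ and $f_0=1$. So does the right side.
\end{proof}

We also need a case of the Rogers--Fine identity \cite{rogers}, \cite[(14.1)]{fine}. We include the usual proof by iteration, since it covers the starred sum as well. For $m\ge0$ let
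\[
C_{m,\e}(c):=\prod_{i=1}^m\frac{1-cq^{-i-\e}}{1-cq^i}
\]
and
\[
\omega_m:=\frac{\prod_{i=1}^m(q^i-y)}{(yq^\e)_{m+1}}=
\begin{cases}
p^{m^2+m}, & y=0,\\
1/2, & y=-1,\ \e=0,\\
1/(1+p^{2m+2}), & y=-1,\ \e=1.
\end{cases}
\]

\begin{lemma}\label{rf}
We have
\[
F(c):=\ssum_{n\ge0}\frac{w_n}{(cq)_n}=\sum_{m\ge0}\omega_m\,p^{3m^2+m+4\e m}(1-q^{2m+1+\e})\,C_{m,\e}(c).
\]
\end{lemma}

\begin{proof}
The left side exists by \eqref{ek} and Lemmas \ref{conv} and \ref{cauchy}. Its terms $t_n$ are bounded and satisfy
\[
(1-cq^{n+1})t_{n+1}=q^\e(y-q^{n+1})t_n.
\]
Let $G_m=\sum^*_{n\ge m}t_nq^{mn}$. Multiplying the recurrence by $q^{m(n+1)}$ and summing over $n\ge m$ gives
\[
(1-yq^{m+\e})G_m=(1-q^{2m+1+\e})q^{m^2}t_m+(c-q^{m+1+\e})G_{m+1}.
\]
Iterate this, starting from $G_0=F(c)$. The remainder tends to zero because $G_m=O(q^{m^2})$, and so
\[
F(c)=\sum_{m\ge0}\frac{(1-q^{2m+1+\e})q^{m^2}w_m}{(yq^\e)_{m+1}}\prod_{i=1}^m\frac{c-q^{i+\e}}{1-cq^i}.
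\]
The last product is $(-1)^mq^{\binom{m+1}2+\e m}C_{m,\e}(c)$.
\end{proof}

The last lemma passes from lattice points to ideals by the classical choice of a fundamental domain for the units (compare \cite[Lemma 3]{adh}). It uses the only facts that we quote without proof: for $d=2,3,6$, the ring of integers $\mathbb{Z}[\sqrt d]$ is a principal ideal domain, with fundamental unit $1+\sqrt2$, $2+\sqrt3$, $5+2\sqrt6$, respectively.

\begin{lemma}\label{ideals}
For each row of the table below and each $\ell\ge1$ satisfying its condition, the number of $(u,v)\in\mathbb{Z}^2$ with
\[
Au^2-Bv^2=\ell,\qquad -\kappa u\le v<\kappa u,
\]
is the number of ideals of norm $\ell$ in $\mathbb{Z}[\sqrt{AB}]$ of the indicated kind.
\[
\begin{array}{ccc|c|l}
A&B&\kappa&\text{condition}&\text{ideals}\\ \hline
1&2&1/2&\text{none}&\text{all}\\
1&3&1/3&\ell\equiv1\pmod3&\text{all}\\
3&1&1&\text{none}&\text{those with a generator of negative norm}\\
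2&3&2/3&\ell\equiv2\pmod3&\text{all}\\
6&1&2&\ell\equiv7\pmod8&\text{all}
\end{array}
\]
\end{lemma}

\begin{proof}
Let $d=AB$. The number $\eta=(A+\kappa\sqrt d)/(A-\kappa\sqrt d)$ equals $3+2\sqrt2$, $2+\sqrt3$ or $5+2\sqrt6$, and so generates the totally positive units. The numbers $\alpha=Au+v\sqrt d$ form an ideal $\fr$ of norm $A$, and $\alpha\alpha'=A(Au^2-Bv^2)$, where $\alpha'$ is the conjugate. The inequalities $-\kappa u\le v<\kappa u$ say exactly that $\alpha$ is totally positive and $\eta^{-1}\le\alpha/\alpha'<\eta$. Replacing $\alpha$ by $\eta\alpha$ multiplies $\alpha/\alpha'$ by $\eta^2$, so an ideal with a generator of positive norm has exactly one generator of this form. Since the ideals contained in $\fr$ are the products $\fr\fa$, we are counting the ideals $\fa$ of norm $\ell$ for which $\fr\fa$ has a generator of positive norm.

In the first row this is no restriction, as $1+\sqrt2$ has norm $-1$. In the third row $\fr=(\sqrt3)$, so it means that $\fa$ has a generator of negative norm. In the other three rows $Au^2-Bv^2=-\ell$ is insoluble modulo $3$, $3$ and $8$, respectively, so every generator of $\fr\fa$ has positive norm.
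\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}

We first prove the general formula. Each theorem then follows by choosing $y$ and $c$, completing squares and applying Lemma \ref{ideals}. Define $C_j$ for all $j\in\mathbb{Z}$ by $C_m=C_{-m-1}:=C_{m,0}$ for $m\ge0$.

\begin{proposition}\label{master}
For $c\le0$, and also termwise in the limit $c\to-\infty$, we have
\begin{equation}\label{main}
\ssum_{n\ge0}w_n\sum_{k=0}^n\qbin nk\frac{q^ke_k(c)}{1-pq^k}
=\sum_{m\ge0}\omega_m\,p^{3m^2+2m+\e(4m+1)}(1+p^{2m+1+\e})\sum_{j=-m-\e}^mp^jC_j(c).
\end{equation}
\end{proposition}

\begin{proof}
Call the two sides $D(c)$ and $H(c)$. Both converge uniformly and are bounded on $c\le0$. For $D$ this follows from Lemma \ref{conv} and \eqref{ek}. For $H$ it holds because $0<C_j(c)\le q^{-j(j+1)}$, which bounds the $m$th term by $4(m+1)p^{m^2-m-1}$. In particular, we may let $c\to-\infty$ termwise.

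Consider the operator
\[
(\T G)(c):=(1-c)G(c/q)+(c-p)G(c).
\]
It is injective on bounded functions on $c\le0$. Indeed, if $\T G=0$, then for every $n$
\[
G(c)=G(cq^n)\prod_{i=1}^n\frac{p-cq^i}{1-cq^i},
\]
and the product tends to $0$ because its factors tend to $p<1$. So it is enough to show that $\T D=\T H$.

Since $(1-c)e_k(c/q)=(q^{-k}-c)e_k(c)$, we have
\[
\T e_k=q^{-k}(1-pq^k)e_k.
\]
Hence $\T D=F$ by Lemma \ref{cauchy}.

For the other side, put $R_{m,\e}=(p^{-m-\e}-p^{m+1})C_{m,\e}$ and $R_{-1,1}=0$. We claim that for $m\ge0$
\begin{equation}\label{steps}
\T(p^mC_m)=R_{m,0}-R_{m-1,1},\qquad \T(p^{-m-1}C_{-m-1})=R_{m,1}-R_{m,0}.
\end{equation}
With $X=q^m$, the definition of $C_{m,\e}$ gives $(1-c)C_m(c/q)=(1-cX)C_{m,1}(c)$ and
\[
C_{m,1}=\frac{q-c/X}{q-c}\,C_m,\qquad C_{m-1,1}=\frac{q(1-cX)}{q-c}\,C_m\quad(m\ge1\text{ in the latter}).
\]
Divide the two equations in \eqref{steps} by $p^m$ and $p^{-m-1}$, respectively, and add $pC_m$. They become
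\[
(1-cX)C_{m,1}+cC_m=X^{-1}C_m-(X^{-1}-1)C_{m-1,1}=(1-qX)C_{m,1}+qXC_m,
\]
where the term with $C_{m-1,1}$ is absent if $m=0$. All three expressions equal
\[
\frac{q+cq-cqX-c/X}{q-c}\,C_m,
\]
which proves the claim. Summed in the order $j=0,-1,1,-2,\dots$, the equations \eqref{steps} telescope to
\[
\T\sum_{j=-m-\e}^mp^jC_j=R_{m,\e}=p^{-m-\e}(1-p^{2m+1+\e})C_{m,\e}.
\]
Thus $\T H$ is the right side of Lemma \ref{rf}, and $\T H=F=\T D$.
\end{proof}

We need only $c=-1$ and $c=-\infty$, where
\begin{align*}
e_k(-1)&=\frac{(-1)^kq^{k^2}}{(-q)_k}, & p^jC_j(-1)&=p^{-j^2},\\
e_k(-\infty)&=(-1)^kq^{\binom k2}, & p^jC_j(-\infty)&=p^{-2j^2-j}.
\end{align*}
To recognize the $L_i$, put
\[
S_i:=\ssum_{n\ge0}w_n\sum_{k=0}^n\qbin nk\frac{q^{ik}e_k(c)}{1-q^{2k+1}}\qquad(i=0,1,2).
\]
The left side of \eqref{main} is $S_1+pS_2$, and Lemma \ref{cauchy} gives $S_0-F(c)=qS_2$. Here $F(-\infty)=1$, while for $y=-1$ and $\e=0$ we have $F(-1)=\sum^*(-1)^n=\frac12$. Comparing with the definitions, in which we replace $(n,k)$ by $(n+1,k+1)$ when $\e=1$, we find
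\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ll|ll}
(y,c)&\multicolumn{2}{c|}{\e=0}&\multicolumn{2}{c}{\e=1}\\ \hline
(0,-\infty)&L_2=S_1,&L_4=qS_2&L_3=q^2S_1,&L_1=q^2S_2\\
(-1,-1)&L_7=2S_1,&L_8=2qS_2&L_5=2q^2S_1,&L_6=2q^2S_2\\
(-1,-\infty)&L_{11}=2S_1,&L_{12}=2qS_2&L_{10}=2q^2S_1,&L_9=2q^2S_2
\end{array}
\end{equation}
The entries for $L_4$, $L_8$ and $L_{12}$ come from their definitions as $S_0-1$, $2S_0-1$ and $2S_0-2$. The other nine hold term by term.

Below we write $x$ for the variable called $q$ in the statements of the theorems, and when $\e=1$ we replace $m$ by $m-1$ in \eqref{main}. When $c=-\infty$ we set $v=|4j+1|$. Then $2j^2+j=(v^2-1)/8$, and $j=0,-1,1,-2,\dots$ correspond to $v=1,3,5,7,\dots$. So the ranges $-m\le j\le m$ and $-m\le j<m$ give the positive odd $v\le4m+1$ and $v\le4m-1$, respectively.

\begin{proof}[Proof of Theorem \ref{thm1}]
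Proposition \ref{master} and the first row of \eqref{table} give
\begin{align*}
L_2(q)+p^{-1}L_4(q)&=\sum_{m\ge0}\sum_{j=-m}^m\bigl(p^{4m^2+3m}+p^{4m^2+5m+1}\bigr)p^{-2j^2-j},\\
L_3(q)+pL_1(q)&=p^2\sum_{m\ge1}\sum_{j=-m}^{m-1}\bigl(p^{4m^2-m}+p^{4m^2+m}\bigr)p^{-2j^2-j}.
\end{align*}
Put $p=x^{16}$, and let $u=8m+3,\,8m+5$ in the first sum and $u=8m\pm1$ in the second. Then
\begin{align*}
x^7L_2(x^{32})+x^{-9}L_4(x^{32})&=\sum_{\substack{u\equiv\pm3\ (8),\ v\text{ odd}\\0<v<u/2}}x^{u^2-2v^2},\\
x^{-33}L_3(x^{32})+x^{-17}L_1(x^{32})&=\sum_{\substack{u\equiv\pm1\ (8),\ v\text{ odd}\\0<v<u/2}}x^{u^2-2v^2}.
\end{align*}
The congruences on $(u,v)$ are equivalent to $u^2-2v^2\equiv7$ and $15\pmod{16}$, respectively. They exclude $v=0$ and $v=\pm u/2$, so the condition $v>0$ selects half of the points in Lemma \ref{ideals}. The two sums are therefore $\frac12I_K(7,16)$ and $\frac12I_K(15,16)$. Now separate the exponents modulo $32$.
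\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The second row of \eqref{table} gives
\begin{align*}
L_7(q)+p^{-1}L_8(q)&=\sum_{m\ge0}\sum_{j=-m}^m\bigl(p^{3m^2+2m}+p^{3m^2+4m+1}\bigr)p^{-j^2},\\
L_5(q)+pL_6(q)&=2p^2\sum_{m\ge1}\sum_{j=-m}^{m-1}p^{3m^2-j^2}.
\end{align*}
Put $p=x^3$ and $u=3m+1,\,3m+2$ in the first identity, and $p=x$ and $u=m$ in the second. With $v=j$,
\begin{align*}
xL_7(x^6)+x^{-2}L_8(x^6)&=\sum_{\substack{3\nmid u\\-u/3\le v<u/3}}x^{u^2-3v^2},\\
x^{-2}L_5(x^2)+x^{-1}L_6(x^2)&=2\sum_{-u\le v<u}x^{3u^2-v^2}.
\end{align*}
The condition $3\nmid u$ is equivalent to $u^2-3v^2\equiv1\pmod3$. By Lemma \ref{ideals}, the right sides are $I_L(1,3)$ and $2I_L^-(0,1)$. Separate the exponents modulo $6$ and $2$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The third row of \eqref{table} gives
\begin{align*}
L_{11}(q)+p^{-1}L_{12}(q)&=\sum_{m\ge0}\sum_{j=-m}^m\bigl(p^{3m^2+2m}+p^{3m^2+4m+1}\bigr)p^{-2j^2-j},\\
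L_{10}(q)+pL_9(q)&=2p^2\sum_{m\ge1}\sum_{j=-m}^{m-1}p^{3m^2-2j^2-j}.
\end{align*}
Put $p=x^{24}$ and $u=6m+2,\,6m+4$ in the first identity, and $p=x^8$ and $u=2m$ in the second. Then
\begin{align*}
x^5L_{11}(x^{48})+x^{-19}L_{12}(x^{48})&=\sum_{\substack{u\equiv\pm2\ (6),\ v\text{ odd}\\0<v<2u/3}}x^{2u^2-3v^2},\\
x^{-17}L_{10}(x^{16})+x^{-9}L_9(x^{16})&=2\sum_{\substack{u\text{ even},\ v\text{ odd}\\0<v<2u}}x^{6u^2-v^2}.
\end{align*}
The congruences are equivalent to $2u^2-3v^2\equiv5\pmod{24}$ and $6u^2-v^2\equiv7\pmod8$, respectively. An odd $v$ cannot equal $0$, $\pm2u/3$ or $\pm2u$, so again we have half of the points in Lemma \ref{ideals}. The right sides are thus $\frac12I_M(5,24)$ and $I_M(7,8)$. Separating the exponents modulo $48$ and $16$ completes the proof.
\end{proof}

\section{Questions for further study}

Several of the mock theta double sums in \cite{mock} have the same inner sums as the $L_i$, with different weights $w_n$. The operator $\T$ still collapses the inner sum, but what remains is no longer the series in Lemma \ref{rf}. Is there an equally short route to their Hecke-type expansions? In another direction, Lovejoy and Osburn \cite{real} ask for a partition-theoretic account of the $L_i$. The identities of Cauchy and Rogers--Fine both have combinatorial proofs, so a combinatorial reading of $\T$ might supply one.

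\end{document}
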